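# A short proof of the sharp bounds for the third Robin eigenvalue on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Wang and Z. Wang bounded the third Robin eigenvalue of a simply connected surface with curvature at most $K$. Depending on the Robin parameter, the bound is an eigenvalue of two equal geodesic disks or of one geodesic disk. We give a short proof of their theorem, including strictness and sharpness. The main simplification is an explicit trial function whose energy is estimated by integrating one derivative.

## 1. Introduction

For a bounded Lipschitz domain $\Omega$ in a complete smooth Riemannian surface, let $\lambda_1(\Omega;\gamma)\le\lambda_2(\Omega;\gamma)\le\cdots$ be the eigenvalues of the Robin form
$$\int_\Omega|\nabla u|^2+\gamma\int_{\partial\Omega}|u|^2,\qquad u\in H^1(\Omega).$$
Fix $K\in\mathbb R$, and let $\mathbb M_K$ be the simply connected space form of curvature $K$. For $x>0$ with $Kx<4\pi$, its geodesic disk $D(x)$ of area $x$ has perimeter $\ell(x)$, where
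$$\ell(x)^2=G(x):=4\pi x-Kx^2 .$$
On such a disk, let $\lambda_{\rm ang}$ be the lowest Robin eigenvalue with an eigenfunction $f(r)e^{i\theta}$, and let $\lambda_{\rm rad}$ be the second radial eigenvalue. Separation of variables gives $\lambda_2=\min(\lambda_{\rm ang},\lambda_{\rm rad})$.

**Theorem 1** (Wang–Wang [WW, Theorem 1.1]). *Let $\Omega$ be a bounded simply connected Lipschitz domain with area $A$, perimeter $L$ and Gaussian curvature at most $K$, where $KA<4\pi$.*

**(a)** *If $\alpha=-4\pi$ or $-4\pi+\max(KA,0)\le\alpha\le4\pi$, then*
$$\lambda_3\Big(\Omega;\frac\alpha L\Big)<\lambda_2\Big(D(A/2);\frac{\alpha}{2\ell(A/2)}\Big),$$
*and this bound is sharp.*

**(b)** *If $K>0$ and $-4\pi\le\alpha\le-4\pi+KA$, then*
$$\lambda_3\Big(\Omega;\frac\alpha L\Big)<\lambda_{\rm ang}\Big(D(A);\frac{\alpha+2\pi}{\ell(A)}\Big).$$
*This bound is sharp if $\alpha\le-2\pi$ and $\lambda_{\rm ang}\le\lambda_{\rm rad}$ for the disk and the coefficient on the right.*

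Here *sharp* means that the right side is the supremum of the left side over bounded simply connected Lipschitz domains of area $A$ in $\mathbb M_K$.

### Previous results

For planar domains, the two-disk bound is due to Girouard, Nadirashvili and Polterovich [GNP] when $\alpha=0$. Girouard and Laugesen [GL] proved it for $-4\pi\le\alpha\le0$, and Kim and Laugesen [KL] for $|\alpha|\le4\pi$. Under a curvature bound, the case $\alpha=0$ was conjectured by Langford and Laugesen [LL1] and proved, in a stronger reciprocal form, by Liu, Long and Zou [LLZ]. The only earlier proof of Theorem 1 that we know is the one in [WW].

### What is new

The theorem is not new. The contribution is a simpler proof, which differs from [WW] in four places.

1. **The trial function is explicit.** In [LLZ] and [WW] its profile minimizes a one-dimensional problem that depends on two poles. In [WW] this requires existence, positivity, uniqueness and stability of the minimizer, an endpoint analysis, and a Riccati comparison theorem (Section 4 and Appendices B and C there). Formula (2) and identity (5) below replace all of these.
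2. **Orthogonality follows from one application of Stokes' theorem.** No homotopy to a model map and no local degrees are needed.
3. **The two ranges of $\alpha$ are handled by differentiating the Riccati equation of a single disk eigenfunction.** The spectral parameter is never varied.
4. **Sharpness follows from one estimate along short radial segments.** This replaces the spectral convergence theory in [WW, Appendix A]. That theory also gives smooth domains and the convergence of all eigenvalues, which Theorem 1 does not require.

We keep several ideas from earlier work. Two-pole Green functions come from [MPS], [LLZ] and [WW]. The level-set inequality (3) is a classical device [B], used for this kind of problem by Provenzano and Savo [PS]. The model Riccati function, its change of convexity at the eigenvalue $2K$, continuation by a tangent line, and the nearly extremal shapes all appear in [WW]. No result of these recent papers is assumed.

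Besides textbook facts, we use only **Bol's inequality** [CF], [B]: a smoothly bounded closed topological disk $E$ in a surface, with curvature at most $K$ on $E$, satisfies
$$|\partial E|^2\ge G(|E|).\tag{1}$$

## 2. A criterion for $\lambda_3<\mu$

Both inequalities follow from the next statement.

**Proposition 2.** *Let $\Omega$ be as in Theorem 1, let $\alpha\in\mathbb R$ and $\mu\ge0$. Suppose that $R\in C^1[0,A]$ satisfies, on $[0,A]$,*
$$R(0)=2\pi,\qquad R'+\mu\ge0,\qquad G\,(R'+\mu)\ge4\pi^2-R^2,\tag{R1}$$
$$R(x)+R(A-x)+\alpha\le0.\tag{R2}$$
*Then $\lambda_3(\Omega;\alpha/L)<\mu$.*

Note that (R1) implies $R(x)\ge2\pi-\mu x$. Put
$$Q[u]=\int_\Omega\big(|\nabla u|^2-\mu|u|^2\big)+\frac\alpha L\int_{\partial\Omega}|u|^2 .$$

### The trial functions

Solving a Dirichlet problem shows that $\Omega$ carries nonconstant bounded harmonic functions. By uniformization we may therefore identify $\Omega$ conformally with the unit disk $\mathbb D$. Areas and integrals still refer to the given metric.

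For $a,b\in\overline{\mathbb D}$ put
$$M_a(z)=\frac{a-z}{1-\bar az},\qquad w=w_{a,b}=\frac{M_a}{M_{\bar b}} .$$
If $|a|=1$, then $M_a\equiv a$. There are three cases.

**(i)** If $a$ and $\bar b$ are distinct points of $\mathbb D$, then $w$ maps $\Omega$ conformally onto the Riemann sphere slit along a proper closed arc of the unit circle. To see this, take an upper half-plane coordinate $\zeta$ in which the two points are $p$ and $-\bar p$, with $\operatorname{Re}p>0$. Up to a unimodular factor,
$$w=\frac{\zeta-p}{\zeta-\bar p}\cdot\frac{\zeta+p}{\zeta+\bar p}=\frac{\zeta^2-p^2}{\zeta^2-\bar p^{\,2}} .$$
This is the map $\zeta^2$ onto $\mathbb C\setminus[0,\infty)$, followed by a Möbius map taking the extended real line to the unit circle.

**(ii)** If exactly one of $a,b$ has modulus one, then $w$ or $1/w$ maps $\Omega$ conformally onto $\mathbb D$.

**(iii)** Otherwise $w$ is a unimodular constant.

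Let $\psi=-\frac1{2\pi}\log|w|$. For $t\ge0$, let $x_\pm(t)$ be the area of $\{\pm\psi>t\}$. Define
$$h_\pm(t)=\exp\Big(-\int_0^tR\big(x_\pm(t')\big)\,dt'\Big),\qquad U_{a,b}=h_\pm(|\psi|)\,\frac w{|w|}\quad\text{on }\{\pm\psi\ge0\}.\tag{2}$$

**Lemma 3.** *The functions $U=U_{a,b}$ are bounded uniformly in $(a,b)$, belong to $H^1(\Omega)$, and satisfy $Q[U]\le0$. The inequality is strict in cases (ii) and (iii).*

*Proof.* Suppose that $\Omega_+=\{\psi>0\}$ is nonempty, so that $w$ maps it conformally onto $\mathbb D$. Use the coordinates $t=\psi$ and $\tau\in\mathbb R/\mathbb Z$ given by $w=e^{-2\pi(t+i\tau)}$, and write $x=x_+$ and $h=h_+$. The metric has the form $\rho^2(dt^2+d\tau^2)$, and $U=h(t)e^{-2\pi i\tau}$.

For $t>0$ the set $\{\psi\ge t\}$ is a smooth closed disk in $\Omega$. By the Cauchy–Schwarz inequality and (1),
$$-x'(t)=\int_0^1\rho^2\,d\tau\ge\Big(\int_0^1\rho\,d\tau\Big)^2\ge G(x(t)).\tag{3}$$
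On $[0,A]$ we have $G(x)\ge k_0x$, where $k_0=4\pi-\max(KA,0)>0$. Hence $x(t)\le Ae^{-k_0t}$, and $R(x)\ge2\pi-\mu x$ gives
$$h(t)\le e^{\mu A/k_0}\,e^{-2\pi t}.\tag{4}$$

Now evaluate $R$ and $R'$ at $x(t)$. Since $h'=-Rh$,
$$h'^2+4\pi^2h^2+\mu x'h^2+\frac d{dt}\big(Rh^2\big)=\big[\,4\pi^2-R^2+(R'+\mu)\,x'\,\big]h^2 .\tag{5}$$
The right side is nonpositive by (3) and (R1). Integrating, and using (4) and $h(0)=1$, we obtain
$$\int_{\Omega_+}\big(|\nabla U|^2-\mu|U|^2\big)=\int_0^\infty\big(h'^2+4\pi^2h^2+\mu x'h^2\big)\,dt\le R(|\Omega_+|).$$
If $\Omega_-=\{\psi<0\}$ is nonempty, the same argument applies there, with $1/w$ and $\overline U$ in place of $w$ and $U$.

Thus $|U|\le e^{\mu A/k_0}$ and $U$ has finite energy. It is locally Lipschitz away from at most two points, so $U\in H^1(\Omega)$. At $\partial\Omega$ we have $\psi\to0$ and hence $|U|\to1$. The boundary term of $Q[U]$ therefore equals $\alpha$. By (R2),

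- in case (i), $Q[U]\le R(|\Omega_+|)+R(A-|\Omega_+|)+\alpha\le0$;
- in case (ii), $Q[U]\le R(A)+\alpha\le-2\pi$;
- in case (iii), $Q[U]=\alpha-\mu A\le\alpha+R(A)-2\pi\le-4\pi$. ∎

### Orthogonality

The next lemma plays the role of the degree computations in [LLZ] and [WW]. Differential forms were used for a related degree problem by Freitas and Laugesen [FL].

**Lemma 4.** *Let $F:\overline{\mathbb D}\times\overline{\mathbb D}\to\mathbb C^2$ be continuous, and suppose that*
$$F(a,b)=aF(1,b)\ \text{ if }|a|=1,\qquad F(a,b)=bF(a,1)\ \text{ if }|b|=1.\tag{6}$$
*Then $F$ has a zero.*

*Proof.* Suppose not. Assume first that $F$ is smooth. After dividing by $|F|$, we may assume that $F$ maps into the unit sphere $S^3$. Put
$$\eta=\operatorname{Im}\big(\overline{F_1}\,dF_1+\overline{F_2}\,dF_2\big).$$
Then $d\eta\wedge d\eta=0$, because it is the pullback of a 4-form on $S^3$.

On the face $a=e^{i\theta}$, (6) gives $\eta=d\theta+\eta_1$, where $\eta_1$ is the restriction of $\eta$ to $\{1\}\times\overline{\mathbb D}$. Likewise $\eta_1=d\arg b$ along $|b|=1$. Hence
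$$\int_{\partial\mathbb D\times\mathbb D}\eta\wedge d\eta=2\pi\int_{\mathbb D}d\eta_1=4\pi^2 .$$
The other face contributes the same amount, since exchanging $a$ and $b$ preserves both the orientation and (6). Stokes' theorem now gives $0=\int d\eta\wedge d\eta=8\pi^2$, a contradiction.

It remains to approximate a continuous $F$ uniformly by smooth maps satisfying (6). Choose a smooth $\chi$ on $[0,1]$ that vanishes near $0$ and has $\chi(1)=1$. With $\hat a=a/|a|$, set
$$(\Pi_1\Phi)(a,b)=\Phi(a,b)+\chi(|a|)\big(\hat a\,\Phi(1,b)-\Phi(\hat a,b)\big),$$
and define $\Pi_2$ in the same way in the variable $b$. These operators commute, fix $F$, preserve smoothness and are bounded in the supremum norm. Moreover, $\Pi_j\Phi$ satisfies the $j$-th relation in (6). So if smooth maps $\Phi_n$ tend uniformly to $F$, the maps $\Pi_1\Pi_2\Phi_n$ are the required approximations. ∎

### Proof of Proposition 2

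Let $\varphi_1,\varphi_2$ be real orthonormal eigenfunctions for the first two eigenvalues, and put
$$F(a,b)=\Big(\int_\Omega U_{a,b}\,\varphi_1,\ \int_\Omega U_{a,b}\,\varphi_2\Big).$$
Multiplying $w$ by a unimodular constant multiplies $U$ by the same constant. Hence $F$ satisfies (6).

To see that $F$ is continuous, let $(a_n,b_n)\to(a,b)$. Then $w_{a_n,b_n}\to w_{a,b}$ pointwise off $\{a,\bar b\}$. The sets $\{\pm\psi=t\}$ have zero area for $t>0$, so the areas $x_\pm(t)$ converge for each $t>0$. Consequently the profiles $h_\pm$ converge locally uniformly, and $U_{a_n,b_n}\to U_{a,b}$ almost everywhere. Dominated convergence applies by Lemma 3.

By Lemma 4, some $U=U_{a,b}$ is orthogonal to $\varphi_1$ and $\varphi_2$. Then $(\lambda_3-\mu)\int_\Omega|U|^2\le Q[U]\le0$, so $\lambda_3\le\mu$.

Suppose that $\lambda_3=\mu$. Then $Q[U]=0$, so we are in case (i) and $U$ is an eigenfunction. In particular, $U$ is smooth and $-\Delta U=\mu U$ in $\Omega$.

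If $\mu=0$, then (4) gives $|U|\le1$, with equality on the interior arc $\{\psi=0\}$. Since $U$ is harmonic and nonconstant, this contradicts the maximum principle.

If $\mu>0$, use the coordinates $(t,\tau)$ on the whole slit sphere, now with $t\in\mathbb R$. We have $U=h(t)e^{-2\pi i\tau}$ with $h$ smooth and positive, and the eigenvalue equation reads
$$4\pi^2h-h''=\mu\rho^2h .$$
So $\rho$ is a smooth positive function of $t$ alone, and the metric extends smoothly across the slit. The result is a sphere of area $A$ and curvature at most $K$. The Gauss–Bonnet theorem gives $4\pi\le KA$, a contradiction. ∎

## 3. The function $R$ and the two inequalities

Write the metric of $\mathbb M_K$ as $dr^2+s(r)^2d\theta^2$, and consider a disk $D(m)=\{r<r_0\}$. Let $\mu=\lambda_{\rm ang}(D(m);\gamma)$, with eigenfunction $f(r)e^{i\theta}$ and $f>0$ on $(0,r_0]$. Thus
$$f''+\frac{s'}{s}f'+\Big(\mu-\frac1{s^2}\Big)f=0.\tag{7}$$
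We regard
$$R=2\pi s f'/f$$
as a function of the area $x=2\pi\int_0^rs$. The regular solution $f$ is odd and analytic in $r$, with $f'(0)\ne0$. Hence $R$ is even and analytic in $r$, and so it is analytic in $x\in[0,m]$. Since $(2\pi s)^2=G(x)$, equation (7) and the Robin condition become
$$G\,(R'+\mu)=4\pi^2-R^2,\qquad R(0)=2\pi,\qquad R(m)=-\gamma\,\ell(m).\tag{8}$$
Differentiating at $x=0$ gives $R'(0)=-\mu/2$.

We use one elementary observation repeatedly.

**Sign principle.** *Let $y\in C^1[0,m]$ and $q\in C[0,m]$ with $q(0)>0$, and let $0<x\le m$. If $Gy'+qy$ is nonnegative on $(0,x)$, then $y(x)\ge0$. If it is positive there, then $y(x)>0$.*

Indeed, $E(x)=\exp(-\int_x^m q/G)$ tends to $0$ as $x\to0$, and $(Ey)'=E\,(Gy'+qy)/G$.

**Lemma 5.**

1. *For $k\in\{0,K\}$ and $0<x\le m$, the numbers $2\pi-kx-R(x)$ and $\mu-2k$ have the same sign (positive, zero or negative).*
2. *If $|R(m)|\le2\pi$, then $\mu\ge0$ and $R'+\mu\ge0$ on $[0,m]$.*
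3. *If $Km\le2\pi$, then $\mu=\lambda_2(D(m);\gamma)$.*

*Proof.* 1. The function $S=2\pi-kx$ satisfies $G(S'+2k)=4\pi^2-S^2$. Subtracting (8) gives
$$G\,(S-R)'+(S+R)(S-R)=(\mu-2k)\,G .$$
Apply the sign principle to $\pm(S-R)$.

2. Part 1 with $k=0$ gives $\mu\ge0$ and $R\le2\pi$. By (8), $R'<0$ wherever $R<-2\pi$, so $R(m)\ge-2\pi$ forces $R\ge-2\pi$ throughout. Now (8) gives $R'+\mu\ge0$.

3. This is known (cf. [LL2, Proposition 6.1]), and we include a proof. Let $v(r)$ be an eigenfunction for $\lambda=\lambda_{\rm rad}$, with $v(0)>0$. We must show that $\mu\le\lambda$. Since $v$ changes sign, $\lambda$ is a Dirichlet eigenvalue of a smaller disk, so $\lambda>0$. Differentiating $v''+(s'/s)v'+\lambda v=0$ shows that $v'$ solves (7) with $\lambda$ in place of $\mu$. We use $v'(r)e^{i\theta}$ as a trial function for $\mu$.

If $v'(r_1)=0$ for some $r_1\in(0,r_0]$, set the trial function to zero for $r>r_1$. Its Rayleigh quotient is then $\lambda$.

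Otherwise $v'(r_0)<0$ and $v(r_0)<0$, so $\gamma<0$. Also $v''(r_0)>0$, because $s'(r_0)\ge0$. The boundary term $v'(v''+\gamma v')$ in Green's formula is thus negative, and the Rayleigh quotient is less than $\lambda$. ∎

### The inequality in Theorem 1(a)

Take $m=A/2$ and $\gamma=\alpha/(2\ell(m))$, so that $R(m)=-\alpha/2\in[-2\pi,2\pi]$. By Lemma 5, $\mu$ is the claimed bound, $\mu\ge0$, and (R1) holds on $[0,m]$. It suffices to extend $R$ to a concave $C^1$ function on $[0,A]$ satisfying (R1). Concavity then gives
$$R(x)+R(A-x)\le2R(m)=-\alpha,$$
which is (R2), and Proposition 2 applies.

For $k\in\{0,K\}$, Lemma 5(1) at $x=m$ shows that $\mu-2k$ has the sign of $\alpha+4\pi-kA$. If $\mu=2k$, then $R=2\pi-kx$, and this formula is the required extension. Otherwise the hypothesis on $\alpha$ gives $\mu>\max(0,2K)$. Then
$$P(p):=p^2-K(p+\mu)\ge\frac{\mu^2}4-\max(K,0)\,\frac\mu2>0\qquad\text{for }-\mu\le p\le-\frac\mu2 .$$
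For a smooth function $S$, put $H_S=G(S'+\mu)+S^2-4\pi^2$. Since $G''=-2K$,
$$H_S'=GS''+G'(S'+\mu)+2SS',\qquad H_S''=GS'''+2(G'+S)S''+2P(S').\tag{9}$$

We have $H_R\equiv0$ and $P(R'(0))>0$. Suppose that $P(R')>0$ on $[0,x)$. By the second formula in (9) and the sign principle for $y=-R''$, we get $R''<0$ on $(0,x]$. Hence $-\mu\le R'(x)\le-\mu/2$, and so $P(R'(x))>0$. Thus $P(R')$ has no first zero, and
$$P(R')>0,\qquad R''<0\qquad\text{on }(0,m].$$

Extend $R$ to $[m,A]$ by its tangent line $T$ at $m$. The extension is concave and $C^1$, and $T'+\mu\ge0$. By (9),
$$H_T(m)=0,\qquad H_T'(m)=-G(m)R''(m)>0,\qquad H_T''=2P(R'(m))>0 .$$
So $H_T\ge0$ on $[m,A]$, which completes (R1). ∎

### The inequality in Theorem 1(b)

Take $m=A$ and $\gamma=(\alpha+2\pi)/\ell(A)$. Then $\mu$ is the claimed bound, and $R(A)=-\alpha-2\pi\in[2\pi-KA,2\pi]$. Lemma 5(2) gives (R1). Lemma 5(1) gives $0\le\mu\le2K$, and then
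$$R(x)=2\pi-x\,y(x),\qquad 0\le y\le K,$$
with $y$ analytic on $[0,A]$. In terms of $y$, equation (8) reads
$$xy'+2y+\frac{x\,y(K-y)}{4\pi-Kx}=\mu .$$
Differentiate and multiply by $4\pi-Kx$:
$$Gy''+(12\pi-2Kx-2xy)\,y'=-\frac{4\pi\,y(K-y)}{4\pi-Kx}\le0 .$$
The sign principle gives $y'\le0$. Therefore
$$R(x)+R(A-x)\le4\pi-A\,y(A)=2\pi+R(A)=-\alpha .$$
This is (R2), and Proposition 2 applies. ∎

## 4. Sharpness

Fix $\alpha$ and $A$ with $KA<4\pi$. Let $\Lambda$ be the supremum of $\lambda_3(\Omega;\alpha/|\partial\Omega|)$ over bounded simply connected Lipschitz domains $\Omega\subset\mathbb M_K$ of area $A$. The upper bounds are proved, so we need only bound $\Lambda$ from below.

**Proposition 6.** *Let $m_1,m_2>0$ with $m_1+m_2=A$, let $c\ge1$, and put $\gamma=\alpha/(\ell(m_1)+c\,\ell(m_2))$. Then*
$$\Lambda\ge\min\big\{\lambda_2(D(m_1);\gamma),\ \lambda_2(D(m_2);c\gamma)\big\}.$$

*Proof.* **The domain.** Place open disks $D_1,D_2$ of areas $m_1,m_2$ so that their closures meet in exactly one point. This is possible because $KA<4\pi$. Use polar coordinates with $D_2=\{r<r_0\}$ and the contact point at $\theta=0$. Near that point, $\partial D_1$ is a smooth graph over $\theta$.

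For small $\varepsilon>0$, the circle $r=r_0+\varepsilon$ crosses $\partial D_1$ transversally at two points. It lies in $\overline{D_1}$ exactly when $\theta\in I_\varepsilon$, where $I_\varepsilon$ is an arc shrinking to $\{0\}$. Choose a continuous piecewise linear function $r_\varepsilon(\theta)$ with values in $[r_0,r_0+\varepsilon]$ as follows. It equals $r_0+\varepsilon$ on the $\varepsilon$-neighborhood of $I_\varepsilon$, and elsewhere it is a sawtooth with slopes $\pm s(r_0)\sqrt{c^2-1}$. (For $c=1$ it is constant.) Put
$$\Omega_\varepsilon=D_1\cup\{r<r_\varepsilon(\theta)\}.$$
This domain is bounded by a piecewise smooth Jordan curve without cusps, so it is simply connected and Lipschitz. The added layer $N=\Omega_\varepsilon\setminus(D_1\cup D_2)$ is a union of radial segments that start on $\partial D_2$ and have length at most $\varepsilon$.

The boundary of $\Omega_\varepsilon$ has two parts. One is $\partial D_1$ minus an arc of length $o(1)$. The other is the graph of $r_\varepsilon$ over $\theta\notin I_\varepsilon$, with length element $j_\varepsilon\,d\theta$, where $j_\varepsilon=(s(r_\varepsilon)^2+r_\varepsilon'^2)^{1/2}$. Set $j_\varepsilon=0$ on $I_\varepsilon$. Then $j_\varepsilon$ is uniformly bounded and tends to $c\,s(r_0)$ in $L^2(d\theta)$. In particular, $\alpha/|\partial\Omega_\varepsilon|\to\gamma$.

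**The estimate.** Let $u$ be real with $\|u\|_{H^1(\Omega_\varepsilon)}=1$. All error terms below are uniform in $u$. The traces of $u$ on the fixed circles $\partial D_1$ and $\partial D_2$ are bounded in $L^4$. On almost every radial segment of $N$,
$$|u(r,\theta)-u(r_0,\theta)|^2\le\varepsilon\int|\partial_ru|^2\,dr,$$
the integral being over that segment. Integrating gives $\int_Nu^2=O(\varepsilon)$ and
$$\int u(r_\varepsilon(\theta),\theta)^2\,j_\varepsilon\,d\theta=\int u(r_0,\theta)^2\,j_\varepsilon\,d\theta+O(\sqrt\varepsilon).$$
By the $L^4$ bound and the Cauchy–Schwarz inequality, replacing $j_\varepsilon$ by $c\,s(r_0)$ on the right costs $o(1)$. So does restoring the missing arc of $\partial D_1$. Hence
$$\int_{\partial\Omega_\varepsilon}u^2=\int_{\partial D_1}u^2+c\int_{\partial D_2}u^2+o(1).$$

Fix $\lambda$ smaller than the minimum in the statement. Let $Q_\varepsilon,Q_1,Q_2$ be the Robin forms of $\Omega_\varepsilon,D_1,D_2$ with coefficients $\alpha/|\partial\Omega_\varepsilon|,\gamma,c\gamma$, each with $\lambda\int u^2$ subtracted. We have shown that
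$$Q_\varepsilon[u]=Q_1[u]+Q_2[u]+\|u\|_{H^1(N)}^2+o(1).$$

Impose two linear conditions: for $i=1,2$, let $u|_{D_i}$ be orthogonal to the first eigenfunction of $Q_i$. Then $Q_i[u]$ is at least a fixed positive multiple of $\|u\|^2_{L^2(D_i)}$. The trace inequality also gives $Q_i[u]\ge\frac12\|u\|^2_{H^1(D_i)}-C\|u\|^2_{L^2(D_i)}$. Together these yield $Q_i[u]\ge\kappa\|u\|^2_{H^1(D_i)}$ with a fixed $\kappa\in(0,1]$. Under the two conditions, therefore,
$$Q_\varepsilon[u]\ge\kappa-o(1).\tag{10}$$

**The area.** We have $|\Omega_\varepsilon|=A+O(\varepsilon)$. Fix a smooth vector field with compact support disjoint from $\overline{D_2}$ and with nonzero flux through $\partial D_1$. Its flow, for a suitable time $O(\varepsilon)$, carries $\Omega_\varepsilon$ to a domain of area exactly $A$. This diffeomorphism tends to the identity in $C^1$. It thus changes the perimeter and each of the three integrals in $Q_\varepsilon[u]$ by a factor $1+o(1)$, and (10) persists. By the max–min principle, the third eigenvalue of the new domain is at least $\lambda$ for small $\varepsilon$. ∎

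**Sharpness in Theorem 1(a).** Apply Proposition 6 with $m_1=m_2=A/2$ and $c=1$.

**Sharpness in Theorem 1(b).** Let $\alpha\le-2\pi$. For small $\delta>0$ put
$$m_1=A-\delta^2,\qquad m_2=\delta^2,\qquad\gamma_1=\frac{\alpha+2\pi-\delta}{\ell(m_1)},\qquad\gamma_2=\frac{\delta-2\pi}{\ell(m_2)} .$$
Then $\gamma_2\le\gamma_1<0$ and $\gamma_1\ell(m_1)+\gamma_2\ell(m_2)=\alpha$. So Proposition 6 applies with $c=\gamma_2/\gamma_1$ and $\gamma=\gamma_1$.

On the small disk, Lemma 5(2) gives $2\pi-\delta=R(m_2)\ge2\pi-\mu\delta^2$. By Lemma 5(3), $\lambda_2(D(m_2);\gamma_2)=\mu\ge1/\delta$. The eigenvalues of the large disk depend continuously on its area and its Robin coefficient. Letting $\delta\to0$, we obtain
$$\Lambda\ge\lambda_2\Big(D(A);\frac{\alpha+2\pi}{\ell(A)}\Big).$$
The right side equals $\lambda_{\rm ang}$ when $\lambda_{\rm ang}\le\lambda_{\rm rad}$. This completes the proof of Theorem 1. ∎

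## 5. Two remarks

**Variable coefficients.** The boundary term enters Section 2 only through $|U|=1$ on $\partial\Omega$. Both strict inequalities therefore hold with $\alpha/L$ replaced by any real $\beta\in L^\infty(\partial\Omega)$ with $\int_{\partial\Omega}\beta=\alpha$.

**Failure of the two-disk bound.** Wang and Wang also show that the bound in (a) fails when $-4\pi<\alpha<-4\pi+KA$. This too follows from the tools above. Take $m$, $\mu$ and $R$ as in the proof of (a). Now $0<\mu<2K$ and $R(m)>0$.

The first formula in (9) gives $G(-R')'+(G'+2R)(-R')=\mu G'>0$ on $[0,m]$, so $R'<0$. Also $P<0$ on $[-\mu/2,0]$. The argument following (9), with signs reversed, then gives $R''>0$ on $(0,m]$.

Continue $f$, and hence $R$, analytically slightly beyond $m$. For $m_{1,2}=m\pm\delta$ with $\delta>0$ small, we get $R(m_1)+R(m_2)>-\alpha>0$. So there are negative numbers $\gamma_i>-R(m_i)/\ell(m_i)$ with $\gamma_1\ell(m_1)+\gamma_2\ell(m_2)=\alpha$. By Lemma 5(3) and the strict monotonicity of $\lambda_{\rm ang}$ in the Robin coefficient, $\lambda_2(D(m_i);\gamma_i)>\mu$ for $i=1,2$. Number the disks so that $\gamma_2\le\gamma_1$. Proposition 6 then gives $\Lambda>\mu$.
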